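# Tropical coordinates between the bottleneck and 2-Wasserstein distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kališnik constructed countably many stable tropical rational functions that separate persistence barcodes. We construct stable tropical rational functions whose weighted Euclidean distance lies between the bottleneck distance and an absolute constant times the 2-Wasserstein distance. No bound on the number, position or length of the bars is assumed. It follows that barcodes with at most $n$ bars, under the bottleneck distance, have Hilbert distortion $\Theta(\sqrt n)$. For the 2-Wasserstein distance we improve the bound $O(n^{9/2})$ of Bate and García Pulido to $O(\sqrt n)$.

## 1. Introduction

We use the conventions of [1]. A bar is a point $(x,\ell)\in Q=[0,\infty)^2$, with birth time $x$ and length $\ell$. A barcode is a finite multiset of bars, in which bars of length zero are disregarded. Let $\mathcal B$ be the space of barcodes and $\mathcal B_n$ the subspace of those with at most $n$ bars.

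In a partial matching of two barcodes, a matched pair costs $\max(|x-x'|,|x+\ell-x'-\ell'|)$ and an unmatched bar costs $\ell/2$. The distance $d_p$, for $1\le p\le\infty$, is the least $\ell^p$ norm of the vector of costs. Thus $d_\infty$ is the bottleneck distance.

A *tropical coordinate* is a function on $\mathcal B$ whose pullback to every $Q^n$ is tropical rational, that is, a difference of two maxima of finitely many affine functions with integer slopes.

### Previous results

Kališnik [1] found a countable family of tropical coordinates that separates $\mathcal B$. Each member is Lipschitz for every $d_p$, with its own constant. She also showed that no finite family separates $\mathcal B_n$. Her theorem does not quantify the separation.

Finite separating families exist for barcodes with boundedly many bars and bounded ratios $x/\ell$ [2]. Kubo [3] proved that a finite family of tropical polynomials is bi-Lipschitz on $\mathbb R^{2n}/S_n$. In that space bars cannot be left unmatched, and the lower constant is not explicit.

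For arbitrary maps into Hilbert space, tropical or not, the following is known. The *distortion* of a map $F$ is $\mathrm{Lip}(F)\,\mathrm{Lip}(F^{-1})$.

- Bate and García Pulido [5] embed $(\mathcal B_n,d_2)$ with distortion $O(n^{9/2})$, which gives $O(n^5)$ for $d_\infty$. This is the best published bound that I know. Their proof uses Almgren's embedding of unordered tuples. Substituting the essentially quadratic bound for tuples due to Dym et al. [6] would lower the exponent $9/2$ to about $5/2$.
- Mitra and Virk [7] and Majhi, Mitra and Virk [8] give explicit coarse embeddings of $(\mathcal B_n,d_\infty)$, with constants exponential in $n$.
- The space $\mathcal B_n$ has no bi-Lipschitz embedding into a finite-dimensional Euclidean space [9]. The space $(\mathcal B,d_\infty)$ has no coarse embedding into Hilbert space [10, 11].

### New results

**Theorem 1.** There are an absolute constant $C$, tropical coordinates $T_1,T_2,\dots$ and weights $\alpha_m>0$ with the following properties. Each $T_m$ is Lipschitz on $\mathcal B$ for $d_\infty$, and hence for every $d_p$. The map $F=(\alpha_mT_m)_{m\ge1}$ takes values in $\ell^2$, and
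$$
d_\infty(A,A')\le\|F(A)-F(A')\|_2\le C\,d_2(A,A')\qquad\text{for all }A,A'\in\mathcal B .
$$

This one map has the best possible order of stability for all $n$ and $p$ simultaneously.

**Corollary 2.** Let $n\ge1$ and $1\le p\le\infty$, and put $\gamma=\max(0,\frac12-\frac1p)$.

1. On $\mathcal B_n$ we have $d_\infty(A,A')\le\|F(A)-F(A')\|\le C(2n)^{\gamma}d_p(A,A')$.
2. If any map $G$ from $\mathcal B_n$ to a Hilbert space satisfies $d_\infty(A,A')\le\|G(A)-G(A')\|\le L\,d_p(A,A')$ for all $A,A'$, then $L\ge n^\gamma$.
3. The least Hilbert distortion of $(\mathcal B_n,d_\infty)$ is $\Theta(\sqrt n)$. That of $(\mathcal B_n,d_p)$ is $O(n^{\max(1/2,1/p)})$.

For finite $p$, I do not claim that the bound in part 3 is sharp. I have not optimized the constant $C$ or the cost of evaluating $F$.

The metric part of Theorem 1 holds in the general setting of [5]. Let $\Delta\subset\mathbb R^D$ be closed and nonempty. A *diagram* is a finite multiset in $\mathbb R^D\setminus\Delta$. A *configuration* $a=(a_1,\dots,a_n)\in(\mathbb R^D)^n$, $n\ge1$, represents the diagram obtained by discarding its points in $\Delta$. Put
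$$
W_p(A,A')=\min\big\|(|a_i-b_i|)_i\big\|_p ,
$$
where $a$ and $b$ range over representatives of $A$ and $A'$ of equal length.

**Theorem 3.** There is a map $F_0$ from diagrams to $\ell^2$ with
$$
W_\infty(A,A')\le\|F_0(A)-F_0(A')\|\le C_D\,W_2(A,A'),
$$
where $C_D$ depends only on $D$.

For diagrams with at most $n$ points under $W_2$, this improves the distortion $O(n^{D+5/2})$ of [5] to $O_D(\sqrt n)$.

### Method

At each dyadic scale we attach a random discrete sketch to a diagram and use the square roots of its probabilities as coordinates. Haviv and Regev [12] embedded flat tori using square roots of densities in a similar way.

The main difficulty is to sum over all scales without loss. Our sketch ignores isolated tight clusters, and it perturbs the local counts by noise proportional to the local mass. The effect of a motion can then be charged partly to local volume growth, as in measured descent [13], and partly to a maximal function, as in Carleson's embedding theorem. Finally, we replace each coordinate by a tropical one with small error in Lipschitz norm.

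Throughout, the constants in $\lesssim$ and $\gtrsim$ depend only on $D$, and balls $B(z,t)$ are open. For a configuration $a$ we write $\mu=\sum_i\delta_{a_i}$. A dot denotes the derivative with respect to $a$ in a direction $v=(v_1,\dots,v_n)$.

## 2. The random sketch

We first work at scale 1. Put $K=10^9$. The points of $\Gamma=D^{-1/2}\mathbb Z^D$ are called *sites*. Every point of $\mathbb R^D$ is within $1/2$ of a site.

Fix a smooth $\vartheta:\mathbb R\to[0,\pi/2]$ that equals $0$ on $(-\infty,2]$, equals $\pi/2$ on $[8,\infty)$, and has $\vartheta'>0$ on $(2,8)$. Let $\rho(x)=|x|$ for $|x|\ge1$ and $\rho(x)=(1+|x|^2)/2$ otherwise. This function is $C^1$ and 1-Lipschitz. For a site $z$ and $s>0$, set
$$
\chi_{z,s}(x)=(s-\rho(x-z))_+,\qquad N_z(s)=\sum_i\chi_{z,s}(a_i)^4,\qquad M_z(s)=s+N_z(s).
$$
Define $\tau_z$ and $\beta_z$ by
$$
N_z(\tau_z)=1,\qquad \beta_z=\int_0^1\frac{M_z(10-t)}{M_z(11+t)}\,dt .
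$$
Both are $C^1$ functions of $a$, the first by the implicit function theorem. Also,
$$
\min_i\rho(a_i-z)<\tau_z\le\min_i\rho(a_i-z)+1. \tag{1}
$$

**States.** Each site independently chooses a state $s_z\in\{0,8,10\}$. The state $s$ has probability $q_{z,s}^2$, where
$$
q_{z,0}=\sin\vartheta(\tau_z),\qquad
q_{z,8}=\cos\vartheta(\tau_z)\cos\vartheta(10^6\beta_z),\qquad
q_{z,10}=\cos\vartheta(\tau_z)\sin\vartheta(10^6\beta_z).
$$
The unit vector $q_z\in\mathbb R^3$ depends only on the points in $B(z,12)$.

A site is *on* if $s_z\neq0$, and then we abbreviate $N_z=N_z(s_z)$. We disregard null events. By (1), every site within distance 1 of a point $a_i$ is on. Conversely, an on site has a point within distance 8 and satisfies $N_z\ge1$.

**Noisy counts.** For on sites $z$ put
$$
\phi_z=\frac{\chi_{z,s_z}^4}{\sum_{y\text{ on}}\chi_{y,s_y}^4},\qquad c_z=\sum_i\phi_z(a_i).
$$
At each $a_i$ the denominator is at least 1 and is $\lesssim1$. Hence $c_z\gtrsim N_z$.

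An *edge* is an ordered pair $(y,z)$ of distinct on sites with $|y-z|\le11$. For an edge put
$$
\sigma_{yz}=\varepsilon\,\frac{N_yN_z}{N_y+N_z},
$$
where $\varepsilon=\varepsilon(D)>0$ is small enough that $\sum_z\sigma_{yz}\le c_y$ always holds.

Fix a nonnegative $g\in C_c^\infty(0,1)$ with $\int g^2=1$, and take independent variables $\xi_{yz}$ with density $g^2$. Define a measure on the on sites by
$$
\nu(z)=c_z+\sum_y(\sigma_{yz}\xi_{yz}-\sigma_{zy}\xi_{zy}).
$$
We pass from $\mu$ to $(c_z)$ by moving mass a distance at most 10. We pass from $(c_z)$ to $\nu$ by moving mass a distance at most 11, and no site sends more than it had. Therefore, for every set $S$ of indices and every set $T$ of sites,
$$
|S|\le\nu\{z:|z-a_i|\le21\text{ for some }i\in S\},\qquad
\nu(T)\le\#\{i:\operatorname{dist}(a_i,T)\le21\}. \tag{2}
$$

**The sketch.** Let $U$ be the set of on sites $z$ for which either

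- $100\le\operatorname{dist}(z,\Delta)\le2K$, or
- $\operatorname{dist}(z,\Delta)>2K$ and some on site $y$ satisfies $20\le|y-z|\le K$.

The *sketch* is
$$
\omega=\big(U,\ (\lfloor\nu(T)\rfloor)_{T\subseteq U}\big).
$$
It takes values in a fixed countable set. Let $\Psi_\omega(a)$ be the square root of the probability of the value $\omega$. Then $\Psi(a)$ is a nonnegative unit vector in $\ell^2$.

The number $\nu(z)$ involves only the noise, the points within 21 of $z$, and the states of the sites within 20 of $z$. The site $y$ in the definition of $U$ is farther than $K$ from $\Delta$. So adding or deleting points within distance 50 of $\Delta$ does not change $\Psi$. In particular, $\Psi$ is a function of the diagram.

For $r=2^k$, $k\in\mathbb Z$, let $\Psi^r(a)$ be the result of this construction applied to $a/r$ and $\Delta/r$. We will prove
$$
W_\infty(A,A')^2\ \lesssim\ \sum_r r^2\|\Psi^r(A)-\Psi^r(A')\|^2\ \lesssim\ W_2(A,A')^2. \tag{3}
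$$
Theorem 3 follows by taking $F_0(A)$ to be a constant multiple of $\big(r(\Psi^r(A)-\Psi^r(\emptyset))\big)_r$.

## 3. The upper bound

Fix a configuration $a$ and a direction $v$. Put $u_i=|v_i|$ and $m_i(t)=\mu(B(a_i,t))\ge1$.

### 3.1 Summing over scales

Let $r$ be a power of two and $z\in r\Gamma$. Call $(z,r)$ *live* if $B(z,3Kr)$ contains either two points of $a$ at distance at least $r$, or a point of $a$ whose distance to $\Delta$ lies in $[r,3Kr]$. Define
$$
w_i(r)=\sup_{0<t\le8}t\,\big(m_i(tr)^{-1/4}-m_i(10Kr)^{-1/4}\big),
$$
and, for live $(z,r)$,
$$
G_{z,r}^2=\sum_{a_i\in B(z,12r)}w_i(r)u_i^2+\Bigg(\frac{\sum_{a_i\in B(z,12r)}u_i}{\mu(B(z,9Kr))}\Bigg)^2 .
$$

**Lemma 4.** $\sum_{(z,r)\text{ live}}G_{z,r}^2\lesssim\sum_iu_i^2$.

*Proof.* Fix an integer $h$ with $2^h\ge10K$. Splitting the range of $t$ dyadically gives
$$
w_i(2^k)\le\sum_{j\ge0}2^{3-j}\big(m_i(2^{k+2-j})^{-1/4}-m_i(2^{k+h})^{-1/4}\big).
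$$
The function $m_i^{-1/4}$ is nonincreasing with values in $[0,1]$. Telescoping gives
$$
\sum_kw_i(2^k)\le\sum_{j\ge0}2^{3-j}(h+j)\lesssim1 .
$$
At each scale, a point lies in boundedly many of the balls $B(z,12r)$. This bounds the sum of the first terms.

For the second terms, we assign to each live pair an *anchor*: a point of $a$ in $B(z,4Kr)$. We do so in such a way that each point anchors $\lesssim1$ pairs. It suffices that each point be used at boundedly many scales.

If the pair is live because of a point at distance in $[r,3Kr]$ from $\Delta$, use that point.

For the remaining pairs, choose nested sets $P_{k+1}\subseteq P_k$, where $P_k$ is a maximal subset of $\{a_1,\dots,a_n\}$ with pairwise distances at least $2^k$. They are obtained by starting with a single point for large $k$ and extending as $k$ decreases. Let $r=2^k$. Two points of $B(z,3Kr)$ at distance at least $r$ lie at distance less than $r/2$ from two distinct points of $P_{k-1}$. These lie in $B(z,4Kr)$, so at least one is not in $P_{k+h}$. Use that one. A point belongs to $P_{k-1}\setminus P_{k+h}$ for at most $h+1$ values of $k$, as required.

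If $p$ anchors $(z,r)$, then $B(z,12r)\subset B(p,5Kr)\subset B(z,9Kr)$. So the second term of $G_{z,r}^2$ is at most $u^*(p)^2$, where
$$
u^*(p)=\sup_{t>0}\frac1{\mu(B(p,t))}\sum_{a_i\in B(p,t)}u_i .
$$
The centred maximal operator of any Radon measure $\mu$ on $\mathbb R^D$ is bounded on $L^2(\mu)$, with a bound depending only on $D$ [14, Theorem 2.19]. Apply this after averaging the $u_i$ over coincident points. It gives $\sum_iu^*(a_i)^2\lesssim\sum_iu_i^2$. ∎

### 3.2 Estimates at one site

Let $r=1$, let $z$ be live, and write $G_z=G_{z,1}$. For $0<s\le12$ put
$$
\chi_i=\chi_{z,s}(a_i),\qquad S_q=\sum_i\chi_i^q,\qquad E_z(s)=\sum_i\chi_i^3u_i .
$$
Then $S_4=N_z(s)$, $M_z'(s)=1+4S_3$, and $|\dot N_z(s)|\le4E_z(s)$.

**Lemma 5.** We have $E_z(s)\lesssim G_z(1+S_3)$. If $\mu(B(z,12))\ge2\mu(B(z,s))$, then $E_z(s)\lesssim G_z(1+S_4)$.

*Proof.* Consider only indices with $\chi_i>0$. Since $\chi_{z,s}$ is 1-Lipschitz, it exceeds $\chi_i/2$ on $B(a_i,\chi_i/2)$. Hence
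$$
S_q\ge(\chi_i/2)^q\,m_i(\chi_i/2). \tag{4}
$$
Call $i$ *light* if $m_i(\chi_i/2)\le\frac12m_i(10K)$. For light $i$, (4) and the inequality $1+S_4\ge S_4^{1/4}$ give
$$
\frac{\chi_i^2}{1+S_4}\le2\chi_i\,m_i(\chi_i/2)^{-1/4}\lesssim w_i(1).
$$
By Cauchy–Schwarz,
$$
\sum_{i\text{ light}}\chi_i^3u_i\le S_4^{1/2}\Big(\sum_{i\text{ light}}\chi_i^2u_i^2\Big)^{1/2}\lesssim(1+S_4)\,G_z .
$$
If $i$ is not light, then (4) gives $\chi_i^3\le16S_3/m_i(10K)\le16S_3/\mu(B(z,9K))$. These indices therefore contribute at most $16S_3G_z$. Since $S_4\le12S_3$, the first claim follows.

Under the hypothesis of the second claim every index is light, because $B(a_i,\chi_i/2)\subset B(z,s)$ and $B(z,12)\subset B(a_i,10K)$. ∎

**Lemma 6.** We have $|\dot q_z|\lesssim G_z$. If $s\in\{8,10\}$ and $q_{z,s}>0$, then $E_z(s)\lesssim G_zN_z(s)$.

*Proof.* If $\tau_z>8$, then $q_z$ is locally constant. Otherwise take $s=\tau_z$. Then $S_4=1$, so every $\chi_i\le1$ and $S_3\ge1$. Implicit differentiation and Lemma 5 give $|\dot\tau_z|\le E_z(s)/S_3\lesssim G_z$.

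Lemma 5 also gives $|\dot M_z(s)|\lesssim G_zM_z'(s)$ for all $s\le12$. So the decreasing function $f(t)=M_z(10-t)/M_z(11+t)$ satisfies $|\dot f(t)|\lesssim-G_zf'(t)$. Integrating over $t$ gives $|\dot\beta_z|\lesssim G_zf(0)\le G_z$. This proves the first claim.

For the second claim, note that $f(1)\le\beta_z\le f(0)$, and that $N_z(s)\ge1$ whenever $q_{z,s}>0$.

Suppose $q_{z,10}>0$. Then $\beta_z>2\cdot10^{-6}$, so $M_z(11)\lesssim M_z(10)$. At $s=10$ we obtain
$$
1+S_3\le1+10^3\mu(B(z,10))\lesssim M_z(11)\lesssim N_z(10),
$$
and the first part of Lemma 5 applies.

Suppose $q_{z,8}>0$. Then $M_z(9)/M_z(12)<8\cdot10^{-6}$. If $\mu(B(z,12))<2\mu(B(z,8))$, we would have
$$
M_z(12)\le12+2\cdot12^4\mu(B(z,8))\le2\cdot12^4M_z(9),
$$
which is a contradiction. So the second part of Lemma 5 applies with $s=8$. ∎

### 3.3 The derivative of the sketch

We use two standard facts, the additivity and monotonicity of Fisher information, in the following form.

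**(A)** If the $f_j$ are finitely many differentiable maps into unit spheres of real Hilbert spaces, then the derivative of $\bigotimes_jf_j$ has squared norm $\sum_j\|\dot f_j\|^2$. Indeed, the cross terms vanish because $\langle f_j,\dot f_j\rangle=0$.

**(B)** Let $\Phi$ be a $C^1$ map from an open subset of Euclidean space to the nonnegative functions in an $L^2$ space. Let $(H_\omega)$ be a fixed countable measurable partition. Then the functions $\psi_\omega=\|\Phi1_{H_\omega}\|$ are $C^1$, and $\sum_\omega\dot\psi_\omega^2\le\|\dot\Phi\|^2$.

To see (B), note that where $\psi_\omega>0$ it is $C^1$, with $|\dot\psi_\omega|\le\|\dot\Phi1_{H_\omega}\|$. Where $\psi_\omega=0$, nonnegativity in the directions $\pm v$ forces $\dot\Phi1_{H_\omega}=0$, so $\psi_\omega$ has derivative zero. The inequality therefore holds everywhere, and it gives continuity of the derivative at the zeros.

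**Proposition 7.** Each $\Psi_\omega$ is $C^1$ on $(\mathbb R^D)^n$, and
$$
\sum_\omega\dot\Psi_\omega(a)^2\lesssim\sum_{(z,1)\text{ live}}G_z^2 .
$$

*Proof.* Let $V=\{a':|a_i'-a_i|<1/2\text{ for all }i\}$. Choose a site $z(i)$ within $1/2$ of $a_i$. It is on for every $a'\in V$.

Let $Z_0$ be the finite set of sites that belong to $U$ with positive probability for some $a'\in V$. Let $Z$ be the set of sites within distance $K$ of $Z_0$.

Every site of $Z$ is live for $a$. To check this, let $z\in Z_0$. Some $a_i$ is within 9 of $z$. In the first case of the definition of $U$, we have $\operatorname{dist}(a_i,\Delta)\in[1,3K]$. In the second case, some $a_j$ is within 9 of $y$, so $|a_i-a_j|\ge2$. These points lie within $2K+9$ of every site that is within $K$ of $z$.

Now run the construction for $a'\in V$, and let $\mathbf s=(s_z)_{z\in Z}$. For each edge with an endpoint in $Z_0$, put
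$$
J_{yz}=\sum_{i:\,z(i)=y}\phi_z(a_i'),\qquad Y_{yz}=J_{yz}+\sigma_{yz}\xi_{yz}.
$$
This set of edges is determined by $\mathbf s$, and the numbers $J_{yz}$ and $\sigma_{yz}$ are determined by $\mathbf s$ and $a'$.

We have $\sum_z\phi_z(a_i')=1$, and $\phi_z(a_i')>0$ implies $|z-z(i)|<11$. Hence, for on sites $z\in Z_0$,
$$
\nu(z)=\#\{i:z(i)=z\}+\sum_y(Y_{yz}-Y_{zy}).
$$
The set $U$ is determined by $\mathbf s$. So the sketch is a function of $(\mathbf s,Y)$, and this function does not depend on $a'\in V$.

The square root of the density of $(\mathbf s,Y)$ is
$$
\Phi(a')=\bigoplus_{\mathbf s}q_{\mathbf s}\bigotimes_{(y,z)}g_{yz},\qquad
q_{\mathbf s}=\prod_{z\in Z}q_{z,s_z},\qquad
g_{yz}(t)=\sigma_{yz}^{-1/2}\,g\Big(\frac{t-J_{yz}}{\sigma_{yz}}\Big),
$$
where a summand is zero if $q_{\mathbf s}=0$. On the closure of $\{q_{\mathbf s}>0\}$ in $V$, the relevant $N_z$ and the denominators of the relevant $\phi_z(a_i')$ are at least 1. So near that closure, $J_{yz}$ and $\sigma_{yz}>0$ are $C^1$. Thus $\Phi$ is $C^1$ on $V$.

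Direct differentiation gives $\|\dot g_{yz}\|\lesssim(|\dot J_{yz}|+|\dot\sigma_{yz}|)/\sigma_{yz}$. By (A),
$$
\|\dot\Phi\|^2\lesssim\sum_{z\in Z}|\dot q_z|^2+\sum_{\mathbf s}q_{\mathbf s}^2\sum_{(y,z)}\frac{\dot J_{yz}^2+\dot\sigma_{yz}^2}{\sigma_{yz}^2}. \tag{5}
$$

We evaluate at $a'=a$, for $\mathbf s$ with $q_{\mathbf s}>0$. Lemma 6 gives
$$
\frac{|\dot\sigma_{yz}|}{\sigma_{yz}}\le\frac{|\dot N_y|}{N_y}+\frac{|\dot N_z|}{N_z}\lesssim G_y+G_z .
$$
If $z(i)=y$, then $|\nabla\phi_z(a_i)|\lesssim\chi_{z,s_z}(a_i)^3\lesssim1\le\chi_{y,s_y}(a_i)^3$. By Lemma 6 again,
$$
|\dot J_{yz}|\lesssim\min\big(E_y(s_y),E_z(s_z)\big)\lesssim(G_y+G_z)\min(N_y,N_z)\lesssim(G_y+G_z)\,\sigma_{yz}.
$$
Each site lies on boundedly many edges, and $\sum_{\mathbf s}q_{\mathbf s}^2=1$. So the right side of (5) is $\lesssim\sum_{z\in Z}G_z^2$. Fact (B) finishes the proof. ∎

Rescaling Proposition 7 and applying Lemma 4 gives, at every configuration,
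$$
\sum_r r^2\sum_\omega(\dot\Psi^r_\omega)^2\lesssim\sum_i|v_i|^2. \tag{6}
$$
Integrate each coordinate along the segment joining two representatives that realize $W_2$, and apply Cauchy–Schwarz. This proves the upper bound in (3).

## 4. The lower bound

Let $\delta=W_\infty(A,A')>0$. We find one scale $r$ with $r\|\Psi^r(A)-\Psi^r(A')\|\gtrsim\delta$.

After rescaling the diagrams and $\Delta$ by a power of two, we may assume $10^4\le\delta<2\cdot10^4$. Choose representatives $a,b$ with $\max_i|a_i-b_i|=\delta$.

If $\Psi^1(a)$ and $\Psi^1(b)$ have disjoint supports, their distance is $\sqrt2$ and we are done. Otherwise there are realizations for $a$ and $b$ that give the same sketch. Fix them, and call their measures $\nu^a$ and $\nu^b$.

Call a point *far* if its distance to $\Delta$ exceeds $\delta/2$. Call $a_i$ *lonely* if $\operatorname{dist}(a_i,\Delta)>K$ and no $a_j$ satisfies $50\le|a_j-a_i|\le K/2$. The *cluster* of a lonely point $a_i$ is the index set $\{j:|a_j-a_i|<50\}$. We use the same terms for $b$.

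**Step 1. The far points of $a$ that are not lonely can be matched injectively to points of $b$ within distance 42. The same holds with $a$ and $b$ exchanged.**

Let $a_i$ be far and not lonely. Let $z$ be a site within 21 of $a_i$ that is on for $a$. Then $\operatorname{dist}(z,\Delta)\ge100$. If $\operatorname{dist}(z,\Delta)>2K$, then some $a_j$ satisfies $50\le|a_j-a_i|\le K/2$. A site nearest to $a_j$ is on, and its distance from $z$ lies in $[20,K]$. So in either case $z\in U$.

Let $S$ be a set of indices of such points. Let $T\subseteq U$ be the set of sites within 21 of these points that are on for $a$. By (2) and the equality of the sketches,
$$
|S|\le\lfloor\nu^a(T)\rfloor=\lfloor\nu^b(T)\rfloor\le\#\{j:|b_j-a_i|\le42\text{ for some }i\in S\}.
$$
Hall's theorem gives the matching.

**Step 2. Some index $l$ in a cluster of $a$ or of $b$ satisfies $|a_l-b_l|>\delta/2$.**

Suppose not. Match $a_j$ to $b_j$ whenever $j$ lies in a cluster of $a$. Match the other far points of $a$ by Step 1.

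This matching is injective. Indeed, suppose Step 1 sends $a_j$ to $b_l$, where $l$ lies in the cluster of a lonely point $a_i$. Then $|a_j-a_i|\le42+\delta+50\le K/2$, so $j$ lies in that cluster too.

Consider the bipartite graph that joins points of $a$ and $b$ at distance at most $\delta/2$. We have found a matching in it that covers the far points of $a$. By symmetry, another matching covers the far points of $b$. The Mendelsohn–Dulmage theorem [15] says that a single matching then covers both sets. All points left unmatched are within $\delta/2$ of $\Delta$. Hence $W_\infty(A,A')\le\delta/2$, a contradiction.

**Step 3. That cluster is approximately translated.**

By symmetry, assume that $l$ lies in the cluster $I$ of a lonely point $a_i$. Put $v=b_l-a_l$, so that $|v|>\delta/2$.

The point $b_l$ is far. Its distance to $a_j$ exceeds $\delta/2-100$ for $j\in I$, and exceeds $K/2-50-\delta$ for $j\notin I$. Both numbers exceed 42, so $b_l$ is lonely by Step 1.

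For $j\in I$ we have $|b_j-b_l|\le2\delta+100\le K/2$, and therefore $|b_j-b_l|<50$. Thus
$$
|b_j-a_j-v|\le150\qquad(j\in I). \tag{7}
$$

**Step 4. A larger scale detects the translation.**

Let $L>K/2$ be the distance from $a_i$ to $\Delta\cup\{a_j:j\notin I\}$. Choose a power of two $R$ with $200R\le L<400R$. Then $\delta+50<0.02R$.

Choose $z\in R\Gamma$ within $R/2$ of $a_i-5Rv/|v|$. For $j\in I$, both $a_j-z$ and $b_j-z$ are within $0.52R$ of $5Rv/|v|$. By convexity of the norm and (7),
$$
|b_j-z|-|a_j-z|\ge\Big\langle b_j-a_j,\frac{a_j-z}{|a_j-z|}\Big\rangle\ge0.8|v|-150\ge\frac\delta4 .
$$
All other points of both configurations are farther than $100R$ from $z$.

Let $\tau^a$ and $\tau^b$ be the values of $\tau$ at this site in the construction at scale $R$. By (1) and the monotonicity of $N_z$,
$$
\tau^a,\tau^b\in[4,7],\qquad\tau^b-\tau^a\ge\frac{\delta}{4R}.
$$

For both configurations, this site belongs to $U$ exactly when it is on. Indeed, $\operatorname{dist}(z,\Delta)\ge100R$. If $\operatorname{dist}(z,\Delta)>2KR$, then $L=|a_j-a_i|$ for some $j$. A point of $R\Gamma$ nearest to $a_j$ is within $R$ of both $a_j$ and $b_j$, so it is on for both configurations. Its distance from $z$ lies in $[20R,KR]$.

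The probabilities that $U$ contains this site therefore differ by
$$
\cos^2\vartheta(\tau^a)-\cos^2\vartheta(\tau^b)\gtrsim\delta/R,
$$
since the derivative of $\cos^2\vartheta$ is strictly negative on $[4,7]$.

For probability vectors $P$ and $P'$, Cauchy–Schwarz gives $\frac12\|P-P'\|_1\le\|\sqrt P-\sqrt{P'}\|_2$. Hence $R\|\Psi^R(a)-\Psi^R(b)\|\gtrsim\delta$. This proves (3) and Theorem 3. ∎

## 5. Making the coordinates tropical

Take $D=2$ and $\Delta=\mathbb R\times\{0\}$, and write $a_i=(x_i,\ell_i)$. Comparing costs shows that, on barcodes,
$$
d_p/\sqrt2\le W_p\le\sqrt5\,d_p .
$$
Optimal representatives can be chosen in the convex set $Q^n$.

### 5.1 Localization

We first refine the coordinates so that each involves only a bounded region and boundedly many bars. Fix $r=2^k$.

*Positions.* Fix a smooth compactly supported $\zeta\ge0$ on $\mathbb R^2$ with $\sum_{\lambda\in\mathbb Z^2}\zeta(\cdot-\lambda)^2=1$. Independently for each $i$, discard the bar $a_i$ with probability $\cos^2\vartheta(8\ell_i/r)$. If it is kept, give it the label $\lambda$ with probability $\zeta(4^{-|k|}a_i-\lambda)^2$.

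Let $\Lambda^r_\kappa$ be the square root of the probability that the multiset of labels is $\kappa$. By (A) and (B), these functions are $C^1$, and
$$
r^2\|\dot\Lambda^r\|^2\lesssim\sum_{r/4\le\ell_i\le r}|v_i|^2+4^{-|k|}\sum_i|v_i|^2. \tag{8}
$$

*Cardinality.* For $j\ge0$, let $t_j$ be the average of the $2^j$ largest of the numbers $\min(1,(8\ell_i/r-1)_+)$, padded with zeros if necessary. Put
$$
\Xi^r_j=\cos\vartheta(16t_j)\prod_{l<j}\sin\vartheta(16t_l).
$$
On $Q^n$ we have $t_j\le n2^{-j}$. So only finitely many $\Xi_j^r$ are nonzero there, and $\sum_j(\Xi^r_j)^2=1$.

The $t_j$ are piecewise affine. At all but finitely many points of any segment, the formula for the metric in spherical coordinates and Cauchy–Schwarz give
$$
r^2\|\dot\Xi^r\|^2\lesssim\sum_jr^2\dot t_j^2\lesssim\sum_j2^{-j}\sum_{r/8\le\ell_i\le r/4}|v_i|^2. \tag{9}
$$

Summed over $r$, the right sides of (8) and (9) are $\lesssim\sum_i|v_i|^2$. By (A) and (6), the upper bound in (3) therefore holds with $\Psi^r\otimes\Lambda^r\otimes\Xi^r$ in place of $\Psi^r$.

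The lower bound also persists. Inner products of nonnegative unit vectors lie in $[0,1]$ and multiply under tensor products, so the extra factors can only increase distances.

### 5.2 Approximation

**Lemma 8.** Let $e=\Psi^r_\omega\Lambda^r_\kappa\Xi^r_j$. Then $e$ is Lipschitz on $(\mathcal B,W_\infty)$. For every $\epsilon>0$ there is a positive multiple $\tilde e$ of a tropical coordinate such that $e-\tilde e$ is $\epsilon$-Lipschitz on $(\mathcal B,W_\infty)$.

*Proof.* The function $f=\Psi^r_\omega\Lambda^r_\kappa$ takes values in $[0,1]$, is $C^1$ on each $Q^n$, and ignores bars of length at most $r/4$.

Choose a power of two $R\ge r$ such that no bar outside $[0,R)^2$ can receive a label occurring in $\kappa$. Adding such a bar $(x,\ell)$ multiplies $\Lambda^r_\kappa$ by $\cos\vartheta(8\ell/r)$. It multiplies $f$ by the same factor: either the factor is zero, or $\ell<r$ and $\Psi^r$ ignores the bar. Consequently
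$$
f(a)=f(\min(a,R)),
$$
where the minimum is taken in every coordinate.

Let $\eta\le\min(r/4,1/2)$ be a power of two. For a function $\psi$ on a cube subdivided by the grid of mesh $\eta$, put $\bar\psi=\eta^2\lfloor\psi/\eta^2\rfloor$. On a grid cube with lowest corner $p$, define
$$
(\Pi_\eta\psi)(p+\eta\theta)=\int_0^1\bar\psi\big(p+\eta\,\mathbf 1_{\{\theta>t\}}\big)\,dt,\qquad\theta\in[0,1]^m,
$$
where $\mathbf 1_{\{\theta>t\}}$ is the indicator vector of $\{i:\theta_i>t\}$.

This is affine interpolation of $\bar\psi$ on the Freudenthal triangulation. It is continuous, and each of its slopes is a difference quotient of $\bar\psi$ along an edge of the grid cube. So its slopes lie in $\eta\mathbb Z$. Moreover, if $\psi$ is $C^1$ on a fixed cube, then both the supremum norm and the Lipschitz constant of $\psi-\Pi_\eta\psi$ tend to zero with $\eta$.

On each $Q^n$ define $\tilde f(a)=(\Pi_\eta f)(\min(a,R))$. The integral formula shows that $\tilde f$ is symmetric, takes values in $[0,1]$, and ignores bars of length at most $r/4$. So it is a function on $\mathcal B$.

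On $[0,1]^{j+2}$ let
$$
\Theta(t_0,\dots,t_j,y)=y\cos\vartheta(16t_j)\prod_{l<j}\sin\vartheta(16t_l).
$$
Then $e=\Theta(t_0,\dots,t_j,f)$. Define $\tilde e=(\Pi_\eta\Theta)(t_0,\dots,t_j,\tilde f)$.

On each $Q^n$, the function $\tilde e$ is continuous and has finitely many affine pieces. Its slopes are dyadic rationals with a common denominator $P$ that does not depend on $n$. A continuous function with finitely many affine pieces on a closed convex domain is a maximum of minima of those pieces [16]. Tropical rational functions are closed under maxima and minima. Hence $P\tilde e$ is a tropical coordinate.

It remains to estimate Lipschitz constants on $Q^n$ for the norm $\max_i|v_i|$, uniformly in $n$. The relatively open sets $\{t_j>1/2\}$ and $\{t_j<1\}$ cover $Q^n$.

On the first set, $e=\tilde e=0$.

On the second set, fewer than $2^j$ bars have length at least $r/4$. So locally $f$ and $\tilde f$ are functions of at most $2^j$ bars, and the approximation property applies in a dimension bounded independently of $n$. It follows that $f$ and $\tilde f$ have bounded local Lipschitz constants, and that $f-\tilde f$ and its local Lipschitz constant tend uniformly to zero with $\eta$. Each $t_l$ is $(8/r)$-Lipschitz, and
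$$
e-\tilde e=\Xi^r_j\,(f-\tilde f)+(\Theta-\Pi_\eta\Theta)(t_0,\dots,t_j,\tilde f).
$$
So the local Lipschitz constant of $e$ is bounded, and that of $e-\tilde e$ tends to zero, uniformly in the point and in $n$.

Since $Q^n$ is convex, these bounds are global. Applying them to optimal representatives proves the lemma. ∎

*Proof of Theorem 1.* Enumerate the functions $r\,\Psi^r_\omega\Lambda^r_\kappa\Xi^r_j$ as $e_1,e_2,\dots$, and subtract from each its value at the empty barcode. By Section 5.1,
$$
W_\infty(A,A')\lesssim\big\|(e_m(A)-e_m(A'))_m\big\|_2\lesssim W_2(A,A').
$$
By Lemma 8, choose positive multiples $\tilde e_m$ of tropical coordinates, vanishing at the empty barcode, such that $e_m-\tilde e_m$ is $\epsilon2^{-m}$-Lipschitz for $W_\infty$. Each $\tilde e_m$ is then Lipschitz for $W_\infty$.

The map $(e_m-\tilde e_m)_m$ is $\epsilon$-Lipschitz from $(\mathcal B,W_\infty)$ to $\ell^2$, and $W_\infty\le W_2$. So for a small absolute constant $\epsilon$, the map $(\tilde e_m)_m$ satisfies the same two bounds with different absolute constants. Passing from $W_p$ to $d_p$ and multiplying by a constant gives $F$. ∎

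**Remark.** On each $\mathcal B_n$, every $T_m$ is a tropical rational expression, with constants allowed, in Kališnik's generators. Indeed, $\tilde e$ ignores bars of length at most $r/8$ and is unchanged when birth times are truncated at $R$. It is therefore unchanged by the substitution $x_i\mapsto\min(x_i,M\ell_i)$ for any integer $M\ge8R/r$. Kubo [4] proved that the basic 2-symmetric tropical polynomials generate all 2-symmetric tropical rational functions. After this substitution, those polynomials are among the generators of [1].

## 6. Optimality

*Proof of Corollary 2.* A partial matching of two members of $\mathcal B_n$ has at most $2n$ nonzero costs. Hence
$$
d_2\le(2n)^\gamma d_p,\qquad d_p\le(2n)^{1/p}d_\infty .
$$
With Theorem 1, this gives part 1 and the upper bounds in part 3.

For part 2, let $A_t=\{(10i,\,10+t_i):1\le i\le n\}$ for $t\in(0,1)^n$. Every partial matching of $A_t$ with $A_{t'}$, other than the full matching by birth times, has a cost of at least 5. Thus
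$$
d_\infty(A_t,A_{t'})=\|t-t'\|_\infty,\qquad d_p(A_t,A_{t'})\le\|t-t'\|_p .
$$
The map $t\mapsto G(A_t)$ is Lipschitz, so by Rademacher's theorem for Hilbert-valued maps it is differentiable at some point. Its derivative $H$ there satisfies $\|v\|_\infty\le\|Hv\|\le L\|v\|_p$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis, and let $v$ be uniform on $\{-1,1\}^n$. Then
$$
n\le\sum_i\|H\mathbf e_i\|^2=\mathbb E\|Hv\|^2\le L^2n^{2/p}.
$$
Also $L\ge\|H\mathbf e_1\|\ge1$. Therefore $L\ge n^\gamma$. Taking $p=\infty$ gives the lower bound in part 3. ∎
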